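\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hnp}{H_{n,p}^{(k)}}

\begin{document}

\title{A Short Proof of the Threshold for Tight Hamilton Cycles in Random Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dudek and Frieze on $\ell$-overlapping Hamilton cycles in random $k$-uniform hypergraphs, including the sharp threshold $e/n$ for tight cycles when $k\ge 4$. All of its existence statements come from one geometric series. A small refinement gives the sharp threshold of Narayanan and Schacht for every $\ell\ge 3$.
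\end{abstract}

\section{Introduction}

The random graph $G_{n,p}$ becomes Hamiltonian at $p\sim(\log n)/n$, see \cite{AKS}, \cite{Boll} and \cite{KS}, well after the expected number of Hamilton cycles becomes large. In a random hypergraph there is no such delay, provided that consecutive edges of the cycle share at least two vertices. The purpose of this note is to give a simple proof of this fact.

We write $\Hnp$ for the random hypergraph on $[n]$ whose edges are obtained by keeping each $k$-subset of $[n]$ with probability $p$, independently of the others. Fix $1\le\ell<k$ and put
$$s=k-\ell,\qquad m=n/s.$$
Throughout, $n\ge 2k$ is a multiple of $s$. Place $1,\dots,n$ clockwise on a circle, and let $C$ be the hypergraph whose $m$ edges are the arcs
$$\{js+1,\dots,js+k\}\pmod n,\qquad 0\le j<m.$$
We identify $C$ with its edge set. A copy of $C$ on $[n]$ is an \emph{$\ell$-overlapping Hamilton cycle}, and a hypergraph containing one is \emph{$\ell$-Hamiltonian}. (If $s$ does not divide $n$, there are no such cycles.) The cycle is \emph{tight} if $s=1$. As usual, \whp\ means with probability tending to $1$ as $n\to\infty$, and $\omega=\omega(n)$ tends to infinity arbitrarily slowly.

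The result that we reprove is the following.

\begin{theorem}[Dudek and Frieze \cite{DF}]\label{thm:DF}
Fix $k>\ell\ge2$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $p\le(1-\eps)(e/n)^{k-\ell}$, then \whp\ $\Hnp$ is not $\ell$-Hamiltonian.
\item There is a constant $c=c(k)$ such that, for $\ell\ge3$ and $p\ge c/n^{k-\ell}$, \whp\ $\Hnp$ is $\ell$-Hamiltonian.
\item For $\ell=2$ and $p\ge\omega/n^{k-2}$, \whp\ $\Hnp$ is $2$-Hamiltonian.
\item For $k\ge4$ and $p\ge(1+\eps)e/n$, \whp\ $\Hnp$ has a tight Hamilton cycle.
\end{enumerate}
\end{theorem}

The sharp constants in the remaining cases were found later. Write $k=qs+t$ with $1\le t\le s$, and let $\lambda=t!\,(s-t)!$.

\begin{theorem}[Narayanan and Schacht \cite{NS}]\label{thm:NS}
Fix $k>\ell\ge2$ and $\eps>0$. Then \whp\ $\Hnp$ is $\ell$-Hamiltonian if $p\ge(1+\eps)\lambda(e/n)^s$, and \whp\ it is not if $p\le(1-\eps)\lambda(e/n)^s$.
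\end{theorem}

Chin \cite{Chin} then showed that it is enough for the expected number of cycles to tend to infinity. In another direction, Parczyk and Person \cite{PP} extended a general embedding theorem of Riordan \cite{R} to hypergraphs. Their result covers $p\ge\omega/n^{s}$, so it gives part (iii) of Theorem~\ref{thm:DF} but not (ii) or (iv).

We prove Theorem~\ref{thm:DF} in the following form, in which its last three parts are a single statement.

\begin{theorem}\label{thm:main}
Fix $k>\ell\ge2$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $p\le(1-\eps)(e/n)^s$, then \whp\ $\Hnp$ is not $\ell$-Hamiltonian.
\item If $p\ge(1+\eps)\,s!\,(e/n)^s$ and $pn^{k-2}\to\infty$, then
$$\Pr\big(\Hnp\text{ is not $\ell$-Hamiltonian}\big)=O\left(\frac1{pn^{k-2}}\right).$$
\end{enumerate}
\end{theorem}

\begin{remark}
This contains all of Theorem~\ref{thm:DF}. If $\ell\ge3$, then the first hypothesis of Theorem~\ref{thm:main}(ii) implies the second, since it gives $pn^{k-2}\ge n^{\ell-2}$. This yields Theorem~\ref{thm:DF}(ii) with $c=2k!e^k$, and the case $s=1$ is Theorem~\ref{thm:DF}(iv). If $\ell=2$, then $s=k-2$ and the second hypothesis implies the first for large $n$. This yields Theorem~\ref{thm:DF}(iii).
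\end{remark}

The proofs in \cite{DF}, \cite{NS} and \cite{Chin} use the second moment method, and each of them splits the intersection of two cycles into connected pieces. Dudek and Frieze sum over the number of pieces and the number of common edges. To reach the constant $e$ they make a second, finer count, with a further sum over the edges missing inside the pieces. Narayanan and Schacht treat intersections with and without such missing edges separately, and Chin divides the intersections into four classes.

We also use the second moment, but we need no such decomposition. We walk once around the cycle and describe the common edges one at a time. Each way of making a step has a weight, the possible next steps have total weight less than $1$, and so the second moment is bounded by a geometric series. The random variable, the reduction to Chebyshev's inequality, the charge of about $e/n$ per covered vertex, and the observation that a tight path forces its next vertex all come from \cite{DF}. Bounding a sum over walks by a geometric series is a standard device. What appears to be new is its use in place of the decomposition, together with a choice of weight that also pays for closing up the cycle. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:sharp} we refine one of its steps to obtain Theorem~\ref{thm:NS} for $\ell\ge3$.

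\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $X$ be the number of permutations $\pi$ of $[n]$ with $\pi(C)\subseteq\Hnp$. Then $\Hnp$ is $\ell$-Hamiltonian exactly when $X>0$, and $\E(X)=n!\,p^m$. Recall that $(n!)^{1/n}\sim n/e$.

\medskip
\noindent\textbf{Proof of (i):}
We may assume that $\eps<1$. Then $\E(X)^{1/m}=(n!)^{s/n}p\le1-\eps+o(1)$, and so $\Pr(X>0)\le\E(X)=o(1)$.

\medskip
\noindent\textbf{Proof of (ii):}
For a permutation $\pi$, let $I(\pi)=\{A\in C:\pi(A)\in C\}$. Two cycles $\sigma(C)$ and $\tau(C)$ have $|I(\tau^{-1}\sigma)|$ edges in common, so $\E(X^2)=n!\sum_\pi p^{2m-|I(\pi)|}$.

A \emph{pattern} is a pair $(S,\varphi)$, where $\emptyset\ne S\subseteq C$ and $\varphi:\bigcup S\to[n]$ is an injection that maps every edge of $S$ to an edge of $C$. We write $b=|S|$ and $v=|\bigcup S|$. Each $\pi$ with $I(\pi)\neq\emptyset$ restricts to a pattern with $S=I(\pi)$, and a given pattern arises from at most $(n-v)!$ permutations. At most $n!$ permutations have $I(\pi)=\emptyset$. Hence, by Chebyshev's inequality,
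\begin{equation}\label{eq:cheb}
\Pr(X=0)\le\frac{\E(X^2)}{\E(X)^2}-1=\frac1{n!}\sum_\pi p^{-|I(\pi)|}-1\le\sum_{(S,\varphi)}\frac{(n-v)!}{n!}\,p^{-b}.
\end{equation}

We first bound each term by a product over the edges of $S$. List these edges clockwise as $A_1,\dots,A_b$, starting from a vertex not covered by $S$ if there is one. For $i\ge2$, let the \emph{gap} $g_i$ be the clockwise distance from the first vertex of $A_{i-1}$ to the first vertex of $A_i$. It is a positive multiple of $s$. Put
$$u=k+\sum_{i=2}^b\min(g_i,k)\qquad\text{and}\qquad x=(n!)^{-1/(n+k)}\sim e/n.$$
If $v<n$, then the edges of $S$ are intervals on a line and $A_i$ adds $\min(g_i,k)$ new vertices, so $u=v$. The product of the $v$ largest factors of $n!$ is at least $(n!)^{v/n}$, and therefore $(n-v)!/n!\le x^u$. If $v=n$, then $u\le n+k$ because the gaps sum to less than $n$, and again $(n-v)!/n!=x^{n+k}\le x^u$. Thus
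\begin{equation}\label{eq:prod}
\frac{(n-v)!}{n!}\,p^{-b}\le\frac{x^k}{p}\prod_{i=2}^b\frac{x^{\min(g_i,k)}}{p}.
\end{equation}

Now build a pattern in $b$ steps, choosing $A_i$ and $\varphi|_{A_i}$ at step $i$. Call the $i$th factor on the right of \eqref{eq:prod} the \emph{weight} of this choice. At the first step there are at most $n$ choices for $A_1$, at most $n$ for its image, and $k!$ bijections between them. These choices have total weight at most
$$\delta=k!\,n^2x^k/p.$$
Given the first $i-1$ steps, the choices at step $i$ are of three kinds.
\begin{enumerate}[(a)]
\item $g_i\ge k$. As at the first step, the total weight is at most $\delta$.

\item $s<g_i<k$. There are at most $k$ choices for $A_i$. It meets $A_{i-1}$, so its image is one of the at most $k$ edges of $C$ through a known vertex. With $k!$ for the bijection, the total weight is at most $k^2k!\,x^{s+1}/p$.

\item $g_i=s$. Here $A_i$ is determined, and so is its image. Indeed, $\varphi(A_i)$ meets the edge $\varphi(A_{i-1})$ exactly in the known $\ell$-set $\varphi(A_{i-1}\cap A_i)$. Only the two neighbors of an edge of $C$ meet it in exactly $\ell$ vertices, and they meet it in different sets. It remains to match the $s$ vertices of $A_i\setminus A_{i-1}$ with those of $\varphi(A_i)\setminus\varphi(A_{i-1})$, so the total weight is at most $s!\,x^s/p$.
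\end{enumerate}
So the choices at any step after the first have total weight at most
$$\theta=\delta+\frac{k^2k!\,x^{s+1}}{p}+\frac{s!\,x^s}{p}.$$
Since $x\sim e/n$, the hypotheses give $\delta=O(1/(pn^{k-2}))=o(1)$ and $\theta\le1/(1+\eps)+o(1)$. By \eqref{eq:cheb} and \eqref{eq:prod}, for large $n$,
$$\Pr(X=0)\le\sum_{b\ge1}\delta\,\theta^{b-1}=\frac{\delta}{1-\theta}=O\left(\frac1{pn^{k-2}}\right).$$
This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:DF}. \qed

\section{The Sharp Constant}\label{sec:sharp}

We now prove Theorem~\ref{thm:NS} for $\ell\ge3$. The constant $\lambda$, and the fact that the interior of a path is rigid up to $\lambda$ symmetries per edge, are taken from \cite{NS}.

The lower bound is their first moment argument. Split each block $\{js+1,\dots,js+s\}$ into its first $t$ and its last $s-t$ vertices. Every edge of $C$ is a union of such parts, so the $\lambda^m$ permutations that preserve all the parts fix $C$. Hence $X>0$ implies $X\ge\lambda^m$. For $p\le(1-\eps)\lambda(e/n)^s$ we get $\Pr(X>0)\le n!\,(p/\lambda)^m=o(1)$.

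For the upper bound we replace $s!$ by $\lambda$ in case (c). Fix $S$ and count the maps $\varphi$ edge by edge. Call a step $i\ge2$ \emph{short} if $g_i=s$. Call it \emph{rigid} if $i+q\le b$ and the steps $i,i+1,\dots,i+q$ are all short. (Note that $q\ge1$, as $k>s$.)

Suppose that step $i$ is rigid and that $\varphi|_{A_{i-1}}$ is known. The edges $\varphi(A_{i-1}),\dots,\varphi(A_{i+q})$ are distinct, and each is a neighbor in $C$ of the one before, so they run around $C$ in one direction. By (c), the edge $\varphi(A_i)$ is determined, and hence so is $\varphi(A_{i+q})$. The set $A_i\cap A_{i+q}$ consists of the last $t$ of the $s$ vertices of $A_i\setminus A_{i-1}$, and it must be mapped onto the known set $\varphi(A_i)\cap\varphi(A_{i+q})$. This leaves at most $t!\,(s-t)!=\lambda$ choices for $\varphi|_{A_i}$.

Any other short step has at most $s!\le s!\,\lambda$ choices. Such a step is one of the last $q$ steps, or one of the $q$ steps before a step of kind (a) or (b). We charge its extra factor $s!$ to the first step in the former case, and to that step of kind (a) or (b) in the latter. No step is charged more than $K=(s!)^q$ in total. So the number of maps $\varphi$ for the given $S$ is at most $Kk!\,n\prod_{i=2}^b f(g_i)$, where
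$$f(g)=\begin{cases}Kk!\,n&\text{if }g\ge k,\\ Kk!\,k&\text{if }s<g<k,\\ \lambda&\text{if }g=s.\end{cases}$$
We multiply by the right side of \eqref{eq:prod} and sum over $A_1$ and the gaps. By \eqref{eq:cheb},
$$\Pr(X=0)\le K\delta\sum_{b\ge1}\left(K\delta+\frac{Kk^2k!\,x^{s+1}}{p}+\frac{\lambda x^s}{p}\right)^{b-1}.$$
If $\ell\ge3$ and $p\ge(1+\eps)\lambda(e/n)^s$, then $\delta=O(n^{2-\ell})=o(1)$, and the ratio of this series is at most $1/(1+\eps)+o(1)$. Therefore $\Pr(X=0)=O(n^{2-\ell})=o(1)$. \qed

\section{Concluding Remarks}

The table lists the sharp thresholds for $\ell$-Hamiltonicity when $k\ge3$, and shows how much of each follows from the argument above.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
Range & Sharp threshold & Proved here\\
\hline\hline
$\ell=1$ & $(k-1)!\,(\log n)/n^{k-1}$ \ \cite{FP} & not covered\\ \hline
$\ell=2$ & $\lambda(e/n)^{k-2}$ \ \cite{NS} & order of magnitude (Section~\ref{sec:main})\\ \hline
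$\ell\ge3$ & $\lambda(e/n)^{k-\ell}$ \ \cite{NS} & sharp threshold (Section~\ref{sec:sharp})\\ \hline\hline
$\ell=k-1\ge3$ & $e/n$ \ \cite{DF} & sharp threshold (Section~\ref{sec:main})\\ \hline
\end{tabular}
\end{center}

The three ranges of $\ell$ are visible in the weight $\delta$ of the first step, which has order $n^{2-\ell}$ when $p$ has order $n^{-s}$. For $\ell=1$ it is unbounded and other methods are used; see \cite{LL} for a recent hitting time theorem.

Two questions about the method remain.
\begin{enumerate}[(1)]
\item Is there an equally short proof of the sharp threshold for $\ell=2$? The proof in \cite{NS} uses Friedgut's sharp threshold theorem, and the proof in \cite{Chin} uses small subgraph conditioning.
\item Can a similar count recover the result of \cite{Chin} for $\ell\ge3$, where $\eps$ may tend to $0$ and the ratio of our series is no longer bounded away from $1$?
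\end{enumerate}

\end{document}
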